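\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Are naked singularities stable in spherical collapse with particle creation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the collapse of an inhomogeneous spherical star of cold matter with adiabatic particle creation, matched exactly to a Schwarzschild exterior. The creation pressure is a function of the local density, and corresponds to a creation rate that behaves as $|H|^\beta$ at high density. For every $\beta$ from $-1$ to a little beyond $2/3$, we prove that an open set of smooth, untrapped, spherically symmetric data ends in a globally naked singularity. With the same creation rate, another open set ends in a black hole. The second law of thermodynamics and the dominant energy condition hold, and the sound speed is positive and subluminal. For $\beta<2/3$ the singularity has the density profile of dust. At $\beta=2/3$ the profile acquires a logarithm, and beyond this value its exponent changes. The result also gives stable naked singularities for barotropic perfect fluids with unbounded pressure.\\

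Keywords: Particle creation, Inhomogeneous collapse, Naked singularity, Nonlinear stability.
\end{abstract}

\maketitle

\section{Introduction}

Whether a collapsing star hides its singularity is a basic question of general relativity. The homogeneous dust ball of Oppenheimer and Snyder \cite{os} becomes a black hole (BH). Inhomogeneous dust can form a naked singularity (NS) at its centre \cite{es}, and Christodoulou \cite{chr} proved that it does so for an open set of spherical data. The usual objection is that dust has no pressure.

The main results with pressure are the following. (i) Naked shell crossings occur when the pressure is bounded \cite{mys}. (ii) Ori and Piran \cite{op} found self-similar NSs for $p=k\rho$ with small $k$, and Guo, Had\v{z}i\'c and Jang \cite{ghj} proved their existence. Numerical work supports their spherical stability \cite{harada}, and their Newtonian counterpart is radially stable \cite{ghjs}. Li, Li and Zhu \cite{llz}, who prove instability under non-spherical $C^{1,\alpha}$ perturbations, record the relativistic spherical problem as unresolved. (iii) Giamb\`o et al.\ \cite{ggmp} obtained NSs for barotropic fluids under the assumption that the mass function is analytic near the singularity.

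Particle creation is one source of pressure \cite{prig,clw}. Bhattacharjee, Saha and Chakraborty \cite{bsc} considered a homogeneous star with the creation rate
\begin{equation}\label{bscrate}
\Gamma=\Gamma_3+3\Gamma_0H+\frac{\Gamma_1}{H}.
\end{equation}
They compared the time of collapse with the time of horizon formation and concluded that either a BH or a NS may result, according to the parameters. Recently Trevisani \cite{trev} treated $\Gamma\propto H$ in the same geometry, and noted its main defect: the pressure does not vanish at the surface, so the star cannot be joined smoothly to vacuum.

The present work gives up homogeneity and solves the initial value problem for a whole star. We prove that light from the singularity reaches infinity, and that this survives all small spherical perturbations of the data. We know of no earlier proof of stable NS formation for a barotropic fluid with unbounded pressure.

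Several ingredients are borrowed. The reference flow is Penston's cold collapse \cite{penston}. The value $\beta=2/3$ corresponds to the polytropic exponent $5/6$, which comes from comparing pressure with gravity on that flow (cf.\ \cite{lbl}), and we claim no novelty for the number itself. Pressure was treated as a perturbation of dust collapse in \cite{ghj2}, for specially prepared Newtonian data. Iterated rescaling and the damping of high derivatives are familiar in blow-up theory \cite{bk,mrrs}.

Section II sets up the model and states the result. Section III constructs the collapsing core. Section IV joins it to the exterior and proves the stability of both end states. Sections V and VI give the thermodynamics and a field theoretic form, and Section VII discusses the scope of the result.

\section{The Collapse Model and Its Basic Equations}

We use geometric units. The fluid has energy density $\rho$, equilibrium pressure $p=(\gamma-1)\rho$, velocity $u^\mu$ and expansion $\theta$. For adiabatic creation \cite{clw},
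\begin{equation}\label{matter}
T^{\mu\nu}=(\rho+P)u^\mu u^\nu+Pg^{\mu\nu},\qquad (nu^\mu)_{;\mu}=n\Gamma,\qquad P=p-\frac{\Gamma}{\theta}(\rho+p).
\end{equation}
The entropy per particle is constant, so the second law reads $\Gamma\ge0$.

First consider a flat Friedmann-Robertson-Walker (FRW) interior with scale factor $a$, $H<0$ and any smooth $\Gamma(H)\geq0$. It obeys $2\dot H=-3\gamma H^2+\gamma\Gamma H$. Hence $H\to-\infty$ at a finite time, while $|H|a^{3\gamma/2}$ does not decrease. For $\gamma>2/3$ this gives
\begin{equation}\label{frw}
(a|H|)^{3\gamma/2}\ge \mbox{const}\cdot|H|^{3\gamma/2-1}\longrightarrow\infty .
\end{equation}
Every shell $r>0$ is therefore trapped before the singular time, as expected from \cite{cjjs}. So for $\gamma>2/3$ a homogeneous star cannot be naked in the sense of \cite{bsc} while obeying the second law. We must turn to inhomogeneous stars.

A law $\Gamma(H)$ has more than one extension to such stars. We keep $\Gamma/\theta$ a function of the density, as in the models of \cite{ljo}:
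\begin{equation}\label{local}
\Gamma=\theta\,\frac{\Gamma(H_\rho)}{3H_\rho},\qquad H_\rho=-\sqrt{8\pi\rho/3}.
\end{equation}
This reduces to $\Gamma(H)$ in flat FRW collapse. For cold matter ($\gamma=1$), which we take from now on,
\begin{equation}\label{P}
8\pi P(\rho)=|H_\rho|\,\Gamma(H_\rho),\qquad \Gamma=-\theta P/\rho .
\end{equation}
The other obvious extension, $H=\theta/3$, is unsuitable for the rates studied here. It gives $\partial P/\partial\theta>0$ at large $|\theta|$, so that the linearized momentum equation is a backward heat equation.

Write $c^2=dP/d\rho$ and $\omega=(1-\beta)/2$. We assume:
\begin{itemize}
\item[(A1)] $P$ is smooth on $[\rho_*,\infty)$ for some $\rho_*>0$, with $P(\rho_*)=0$ and $0<c^2<1$.
\item[(A2)] As $\rho\to\infty$, $\rho^{\omega}c^2$ tends to a positive constant and $(\rho\,d/d\rho)^i(\rho^\omega c^2)\to0$ for all $i\ge1$.
\end{itemize}
Thus creation starts at a threshold density, and $\Gamma(H)\sim\mbox{const}\cdot|H|^\beta$ at high density. The rate need not be small. For example, the rate (\ref{bscrate}) with $\Gamma_0=0$ has $8\pi P=\Gamma_3|H_\rho|-\Gamma_1$ and $c^2=\Gamma_3/(6|H_\rho|)$. It satisfies (A1) and (A2), with $\beta=0$, whenever $\Gamma_3>0$ and $\Gamma_3^2<6\Gamma_1$.

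Let $R$ be the area radius and $m$ the mass function. A {\it regular star} is a smooth spherically symmetric solution of the constraints on a spacelike ball, continued by an asymptotically flat slice of Schwarzschild space-time. We require $2m<R$ for $R>0$, $\rho>\rho_*$ inside the ball, and compatibility to all orders with $P=0$ on its boundary. The exterior geometry is fixed by the data on the closed ball, and we give these data the $C^\infty$ topology. Smoothness of a solution is meant on each side of the surface. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

\medskip
\noindent{\bf Theorem.} {\it There is an absolute constant $\beta_0>2/3$ such that, if (A1) and (A2) hold with $-1<\beta<\beta_0$, there are two non-empty open sets of regular stars with the following fates.

(i) In the first set the density and curvature diverge at the centre after a finite proper time. The singular point is the vertex of an outgoing null cone $\mathcal C$ which reaches future null infinity. Apart from the vertex, the solution is smooth up to and across $\mathcal C$, and no sphere on or before $\mathcal C$ is trapped. As $R\to0$ along $\mathcal C$,
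\begin{equation}\label{profile}
\rho\asymp\begin{cases}
R^{-12/7}, & -1<\beta<2/3,\\
R^{-12/7}\,|\ln R|^{6/7}, & \beta=2/3,\\
R^{-4/(3-\beta)}, & 2/3<\beta<\beta_0 .
\end{cases}
\end{equation}

(ii) In the second set the surface crosses its Schwarzschild radius, and the solution is smooth on and outside the event horizon.

Up to $\mathcal C$ in case (i), and up to the event horizon in case (ii), all shells move inwards and $\Gamma>0$ inside the star.}
\medskip

The proof occupies the rest of this section and Sections III to V. Define
\begin{equation}
h=\exp\Big(-\int_\rho^\infty\frac{c^2\,d\rho}{\rho+P}\Big),\qquad \nu=\frac{6\pi(\rho+P)}{h}.
\end{equation}
Then $d\ln\nu=d\rho/(\rho+P)$ and $d\ln h=c^2d\ln\nu$, and the current $\nu u^\mu$ is conserved. At high density $h\to1$ and $\nu/\rho\to6\pi$. By (A2), $c^2=k(\nu)\nu^{-\omega}$, where $k\to k_\infty>0$ and $(\nu\,d/d\nu)^ik\to0$. In suitable comoving coordinates
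\begin{equation}
ds^2=-h^{-2}dt^2+b^2dr^2+R^2d\Omega_2^2,\qquad \nu bR^2=r^2 .
\end{equation}
A dot and a prime denote $\partial_t$ and $\partial_r$. Put $D_t=h\partial_t$, $D_r=b^{-1}\partial_r$ and $W=(1+U^2-2m/R)^{1/2}$. Where $R'>0$, the field equations are the Misner-Sharp equations \cite{ms}
\begin{equation}\label{ms}
\begin{gathered}
D_tR=U,\qquad D_tm=-4\pi PR^2U,\qquad D_tb=U'/W,\\
D_tU=-Wc^2D_r\ln\nu-\frac m{R^2}-4\pi PR,
\end{gathered}
\end{equation}
with the constraints
\begin{equation}\label{con}
R'=Wb,\qquad m'=4\pi\rho R^2R' .
\end{equation}
The expansion is $\theta=-D_t\ln\nu=2U/R+D_rU/W$.

To remove the coordinate singularity at the centre, set
\begin{equation}
R=ra,\quad m=r^3\mu,\quad U=rv,\quad b=a+r\sigma,\quad E=v^2-2\mu/a .
\end{equation}
Then $\nu=1/(a^2b)$ and $W^2=1+r^2E$. The first constraint becomes $a'=\sigma+rbE/(1+W)$, and it gives
\[
-(\ln\nu)'=\frac rb\Big(\sigma'+\frac{4\sigma}r+Q\Big),\qquad Q=\frac{2\sigma^2}a+\frac{bE(a+2b)}{a(1+W)} .
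\]
Regard $r$ as $|x|$ with $x\in\mathbb R^5$, and $\sigma$ as a radial vector field. Then $\sigma'+4\sigma/r={\rm div}\,\sigma$, and Eqs.~(\ref{ms}) become
\begin{equation}\label{sys}
\begin{aligned}
D_ta&=v, & D_tv&=\frac{Wc^2}{b^2}({\rm div}\,\sigma+Q)-\frac\mu{a^2}-4\pi Pa,\\
D_t\mu&=-4\pi Pa^2v,\quad & D_t\sigma&=\frac{\nabla v}W-\frac{vE\,x}{W(1+W)} .
\end{aligned}
\end{equation}
With $b=a+x\cdot\sigma$, this is a rotation invariant, symmetrizable hyperbolic system with smooth coefficients. Its radial characteristic speeds are $0$ and $\pm c/(hb)$.

The constraints propagate along each world line. Indeed, for $\mathcal Q=R'-Wb$, Eqs.~(\ref{sys}) give
\[
D_tR'=U'-Uc^2(\ln\nu)',\qquad D_tW=-\frac{Uc^2}b\Big[(\ln\nu)'+\Big(\frac1b+\frac2a\Big)\frac{\mathcal Q}r\Big],
\]
so $D_t\mathcal Q=vc^2(1/b+2/a)\mathcal Q$. When $\mathcal Q=0$ we have $R^2R'=Wr^2/\nu$, and hence
\[
\partial_t(m'-4\pi\rho R^2R')=-4\pi R^2\big[P'\dot R+(\rho+P)b\dot W\big]=0 .
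\]

We use the following standard facts \cite{kato,majda}. Consider a compact domain lying above the initial surface, whose remaining boundary is spacelike for the sound cones. A symmetrizable hyperbolic system with smooth data has a unique smooth local solution there. The solution continues as long as it stays bounded in $C^1$, with values in a compact part of the state space. If it exists on the whole domain, so do the solutions with nearby data, and they depend continuously on the data in $C^\infty$ (Cauchy stability).

Local existence, uniqueness and Cauchy stability also hold for one-dimensional mixed problems with compatible data, if the boundary condition determines the incoming wave \cite{ly}. The condition $\nu=\nu(\rho_*)$ on a comoving surface is of this kind; see \cite{ke} for the fluid ball. Since $c<1$, light rays are spacelike for the sound cones and may serve as initial or final curves.

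\section{Collapsing Solutions}

We shall show that a core close to Penston's solution returns close to it, at a smaller scale, when three quarters of its remaining life have passed. Given a time scale $\tau$ and a comoving length $\ell$, measure
\[
t,\quad x,\quad (a,b),\quad v,\quad \sigma,\quad \nu,\quad E
\]
in the respective units
\[
\tau,\quad \ell,\quad \tau^{2/3},\quad \tau^{-1/3},\quad \tau^{2/3}/\ell,\quad \tau^{-2},\quad \tau^{-2/3},
\]
and leave $\mu$ unchanged. We keep the same letters for the scaled quantities. Two parameters appear:
\begin{equation}\label{par}
\delta=\ell\tau^{-1/3},\qquad \epsilon^2=k_\infty\tau^{2\omega}/\delta^2 .
\end{equation}
Here $\delta$ measures the infall speed, and $\epsilon^2$ the ratio of the pressure force to gravity. Now $W^2=1+\delta^2r^2E$. With $Z=(a,\mu,v)$, $F(Z)=(v,0,-\mu/a^2)$ and ${\bf e}=(0,0,1)$, the system (\ref{sys}) takes the form
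\begin{equation}\label{scaled}
\begin{aligned}
\dot Z&=F(Z)+\epsilon^2A\Big({\rm div}\,\sigma+\frac{2|\sigma|^2}a\Big){\bf e}+\epsilon^2\delta^2G,\\
\dot\sigma&=B\nabla v+\delta^2J,
\end{aligned}
\end{equation}
where
\[
A=\frac{W\nu^{-\omega}}{hb^2}\,\frac{k(\tau^{-2}\nu)}{k_\infty},\qquad B=\frac1{hW}=1+\delta^2B_1 .
\]
By (A2), as $\tau\to0$ the functions $(h-1)/(\epsilon\delta)^2$ and $\tau^2P/(\epsilon\delta)^2$ of the scaled $\nu$ converge, with all derivatives on compact sets, to $-\nu^{-\omega}/\omega$ and $\nu^{1-\omega}/[6\pi(1-\omega)]$. So $A,B_1,G,J$ are smooth functions of $(x,Z,\sigma)$. On compact sets, any fixed number of their derivatives obey bounds independent of $\epsilon$, $\delta$, $\tau$ and the law $P$, once $\epsilon,\delta$ are small and $\tau$ is below a threshold depending on $P$. Also $A\to\nu^{-\omega}b^{-2}$ smoothly as $\delta,\tau\to0$. The first constraint reads
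\begin{equation}\label{sig}
\sigma=\frac{\nabla a}W-\frac{\delta^2aE\,x}{W(1+W)} .
\end{equation}

For $\epsilon=0$ each shell falls freely. If $a,\mu>0>v$, the time it has left is
\begin{equation}
T(Z)=\int_0^a\Big(E+\frac{2\mu}\xi\Big)^{-1/2}d\xi .
\end{equation}
The map $Z\mapsto(\mu,E,T)$ is a diffeomorphism onto its image, and $I=(\mu,E,t+T)$ is conserved by $\dot Z=F(Z)$. Penston's solution, for $\epsilon=\delta=0$, is
\begin{equation}\label{pen}
\begin{gathered}
\bar Z=\Big(y^{2/3},\frac29,-\frac23y^{-1/3}\Big),\qquad \bar\sigma=\nabla y^{2/3},\qquad \bar b=zy^{-1/3},\qquad \bar\nu=\frac1{yz},\\
y=1-t+r^2,\qquad z=1-t+\tfrac73r^2 .
\end{gathered}
\end{equation}
It has $\bar I=(2/9,0,1+r^2)$ and $\bar\theta=-1/y-1/z$. It is smooth, with $y,z>0$, on the compact regions
\begin{equation}
\begin{aligned}
\mathcal L^{\rm in}&=\{0\le t\le\tfrac45,\ \ r\le3-\tfrac t5\},\\
\mathcal L^{\rm out}&=\{0\le t\le\tfrac54,\ \ \tfrac34+\tfrac t5\le r\le3-\tfrac t5\}.
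\end{aligned}
\end{equation}
The second region extends past the time $t=1$ at which the centre becomes singular.

Let $\|\cdot\|$ and $|\cdot|_\infty$ be the $L^2$ and supremum norms on a section of constant $t$. Put $V=(Z,\epsilon\sigma)$ and
\[
\mathcal E^2=\sum_{|\alpha|=N}\|\partial^\alpha V\|^2,\qquad
d=\sum_{i=3}^4|\nabla^iT|_\infty+\sum_{i=1}^4|\nabla^i\mu|_\infty+\sum_{i=0}^4|\nabla^iE|_\infty .
\]
Consider smooth radial data on $r\le3$ with $a,b,\mu>0>v$ which obey the constraints. We call them {\it admissible} at the scale $(\tau,\ell)$ if
\begin{itemize}
\item[(a)] $T=1$ and $T''=2$ at $r=0$;
\item[(b)] $d<\eta$ and $|\mu(0)-2/9|<\eta$;
\item[(c)] $\mathcal E<K$;
\item[(d)] $\epsilon,\delta<\bar\epsilon$ and $\tau<\bar\tau$.
\end{itemize}
Condition (a) merely fixes $\tau$ and $\ell$ as continuous functions of the data. Admissibility is therefore an open condition on data given on a slightly larger ball.

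The constants are chosen in the order $N,K,\eta,\bar\epsilon,\bar\tau$, and only $\bar\tau$ depends on the details of $P$. We make a single choice of $N,K,\eta,\bar\epsilon$ for all $\omega\in[1/8,1/4]$, and use it to define $\beta_0\in(2/3,3/4)$ by
\begin{equation}\label{b0}
4^{\beta_0-2/3}=1+\bar\epsilon^{\,2}.
\end{equation}
For $1/4<\omega<1$ the constants may depend on $\omega$.

\medskip
\noindent{\bf Lemma.} {\it The constants can be chosen so that the following holds for $-1<\beta<\beta_0$. Admissible data have a smooth solution on $\mathcal L^{\rm in}\cup\mathcal L^{\rm out}$, and on each section
\begin{equation}\label{close}
\|Z-\bar Z\|_{C^4}+\|\sigma-\bar\sigma\|_{C^3}\le C\eta .
\end{equation}
At a time $t_*=3/4+O(\epsilon^2)$ the solution is admissible at a scale $(\tau/4,\lambda\ell)$, where $\lambda=1/(2\sqrt\kappa)\in[0.45,0.55]$ and $\kappa=1+O(\epsilon^2)$. The new parameters satisfy
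\begin{equation}\label{rec}
\delta_{\rm new}\le0.9\,\delta,\qquad \epsilon_{\rm new}^2=4^{\beta-2/3}\,\kappa\,\epsilon^2 .
\end{equation}
If $\omega\le1/4$, then also $\kappa\le1-\epsilon^2$.}
\medskip

\noindent{\it Proof.} We work in either region. Its sections are balls or annuli with uniform Sobolev constants. Fix $\eta_0$ so small that $a,b,\mu,-v$ are bounded below by a positive constant within distance $\eta_0$ of (\ref{pen}). Suppose that up to some time
\begin{equation}\label{boot}
\|(Z,\sigma)-(\bar Z,\bar\sigma)\|_{C^1}\le\eta_0 .
\end{equation}
By (a), (b), Taylor's formula and (\ref{sig}), the bound (\ref{close}) holds at $t=0$. So (\ref{boot}) holds strictly at first. Below, $C$ and $C_0$ are independent of $N$ and $K$, while $C_N$ depends on $N$, and $C_K$ on both.

\medskip
$\bullet$ {\it Highest derivatives.} For $|\alpha|=N$, Eqs.~(\ref{scaled}) give
\[
\begin{aligned}
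\partial_t\partial^\alpha Z&=DF\,\partial^\alpha Z+\epsilon A\,{\rm div}(\epsilon\partial^\alpha\sigma)\,{\bf e}+\mathcal R_1,\\
\partial_t(\epsilon\partial^\alpha\sigma)&=\epsilon B\,\nabla\partial^\alpha v+\mathcal R_2 .
\end{aligned}
\]
The remainder $\mathcal R_1$ consists of $\partial^\alpha F-DF\,\partial^\alpha Z$, of $\epsilon^2[\partial^\alpha,A]\,{\rm div}\,\sigma\,{\bf e}$, and of $\epsilon^2\partial^\alpha$ applied to a smooth function of $(x,Z,\sigma)$. The other remainder is $\mathcal R_2=\epsilon\delta^2([\partial^\alpha,B_1]\nabla v+\partial^\alpha J)$.

We apply the Moser composition and commutator inequalities \cite{majda}, using (\ref{boot}). They bound the first term of $\mathcal R_1$ in $L^2$ by $C_N(1+\|Z\|_{H^{N-1}})$. By interpolation this is at most $\mathcal E+C_N$, with a larger $C_N$. They bound all the other terms by
\[
C_N(\epsilon^2+\epsilon\delta^2)\big(1+\|Z\|_{H^N}+\|\sigma\|_{H^N}\big)\le C_N(\epsilon+\delta^2)(1+\mathcal E).
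\]
For small $\bar\epsilon$ the remainders, summed over $\alpha$, thus have norm at most $2\mathcal E+C_N$.

Multiply the equations by $S\partial^\alpha V$, where $S={\rm diag}(1,1,A^{-1},B^{-1})$, and integrate. The principal terms combine into $\epsilon\,{\rm div}(\partial^\alpha v\;\epsilon\partial^\alpha\sigma)$. The lateral boundaries recede at speed $1/5$, so for small $\epsilon$ their total contribution is non-positive. By (\ref{boot}) and (\ref{scaled}), the quantities $S,S^{-1},\dot S,DF$ are bounded independently of $N$. Gronwall's inequality gives
\begin{equation}\label{top}
\mathcal E(t)\le C_0\,\mathcal E(0)+C_N .
\end{equation}
Since $C_0$ does not depend on $N$, we can fix $N\ge9$ with $3(0.55)^{N-5/2}C_0\le1/2$. We then fix $K$ so large that
\begin{equation}\label{K}
3(0.55)^{N-5/2}(C_0K+C_N)<K,
\end{equation}
and that the data of (\ref{pen}) at $t=0$ have $\mathcal E<K/2$ for $\epsilon\le1$.

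\medskip
$\bullet$ {\it Low derivatives.} In five dimensions $H^9\subset C^6$. So (\ref{top}) bounds $Z$ in $C^6$, and the constraint (\ref{sig}) then bounds $\sigma$ in $C^5$, uniformly in $\epsilon$. Since $F$ conserves $I$, Eqs.~(\ref{scaled}) yield
\begin{equation}\label{Idot}
\|\dot I\|_{C^4}\le C_K\epsilon^2 .
\end{equation}
If $C_K\bar\epsilon^{\,2}\le\eta$, then $\|I-\bar I\|_{C^4}\le C\eta$. Inverting the map $Z\mapsto I$ and using (\ref{sig}), we obtain (\ref{close}). For small $\eta$ this improves (\ref{boot}). Hence the solution exists, and obeys (\ref{close}), on both regions.

\medskip
$\bullet$ {\it The new scale.} Define $t_*$ by $T(t_*,0)=1/4$ and put $\kappa=T''(t_*,0)/2$. By (\ref{Idot}), $t_*=3/4+O(\epsilon^2)$ and $\kappa=1+O(\epsilon^2)$. The ball $r\le3\lambda$ at time $t_*$ lies in $\mathcal L^{\rm in}$. At the scale $(\tau/4,\lambda\ell)$,
\[
(\mu,E,T)_{\rm new}(x)=(\mu,\;4^{-2/3}E,\;4T)(t_*,\lambda x),
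\]
so (a) holds. The numbers $\lambda$, $4^{-2/3}$ and $4\lambda^3$ are all below $0.7$. Hence $d_{\rm new}\le0.7(\eta+C_K\epsilon^2)<\eta$ for small $\bar\epsilon$. At the centre the second constraint says that $\mu=4\pi\rho/(3\nu)$ in unscaled variables, and this is within $\eta$ of $2/9$ for small $\bar\tau$. This proves (b).

The change of units multiplies each component of $V$ by at most $3$. The dilation multiplies the $L^2$ norm of an $N$th derivative by at most $\lambda^{N-5/2}$. So (c) follows from (\ref{top}) and (\ref{K}). Finally, (\ref{par}) gives $\delta_{\rm new}=4^{1/3}\lambda\delta$, and (\ref{rec}) follows. It remains to show that $\epsilon_{\rm new}<\bar\epsilon$. For $\omega>1/4$ this is clear, because then $4^{\beta-2/3}<4^{-1/6}$.

\medskip
$\bullet$ {\it Back-reaction of the creation pressure.} Let $1/8\le\omega\le1/4$. We compute $\kappa$ to order $\epsilon^2$. On the solution (\ref{pen}),
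\[
\frac{\partial T}{\partial v}=-v\int_0^a\Big(\frac{2\mu}\xi\Big)^{-3/2}d\xi=\frac9{10}\,y^{4/3},
\]
\[
\frac{\nu^{-\omega}}{b^2}\Big({\rm div}\,\sigma+\frac{2|\sigma|^2}a\Big)=-\frac{\nu^{-\omega}(\ln\nu)'}{rb}=\frac{(yz)^\omega y^{1/3}}z\Big(\frac2y+\frac{14}{3z}\Big).
\]
So by (\ref{scaled}) and (\ref{close}), for small $\bar\epsilon$ and $\bar\tau$,
\[
\partial_t(t+T)=\epsilon^2\Big[\frac95\,y^{\omega+2/3}z^{\omega-1}+\frac{21}5\,y^{\omega+5/3}z^{\omega-2}+O(\eta)\Big],
\]
where the error is measured in $C^2$. Taking the coefficient of $r^2$ at the centre and integrating, we find
\begin{equation}\label{drift}
\kappa=1-\epsilon^2\Big[\Big(\frac{78}5-20\omega\Big)\int_0^{t_*}(1-t)^{2\omega-4/3}dt+O(\eta)\Big].
\end{equation}
The first term in the bracket exceeds $7$, so $\kappa\le1-\epsilon^2$ for small $\eta$. The function $\epsilon^2(1-\epsilon^2)$ is increasing for small $\epsilon$. Hence (\ref{b0}) and (\ref{rec}) give
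\[
\epsilon_{\rm new}^2\le(1+\bar\epsilon^{\,2})\,\bar\epsilon^{\,2}(1-\bar\epsilon^{\,2})<\bar\epsilon^{\,2}.
\]
This proves the lemma. \hfill$\square$

\medskip
Admissible data exist for every law satisfying (A2). On $r\le4$ take $a=(1+r^2)^{2/3}$ and $\sigma=\nabla a$. Find $\mu$ from the second constraint with $W=1$, and put $v=-\sqrt{2\mu/a}$. Then $E=0$ and both constraints hold. Choose $\ell$ so that $\epsilon=\delta$. As $\tau\to0$ both parameters tend to zero and the data tend smoothly to those of (\ref{pen}). A small adjustment of $(\tau,\ell)$ then achieves (a).

We now return to unscaled variables and iterate the lemma. This gives times $t_j$, scales $\tau_j=4^{-j}\tau_0$ and $\ell_j$, and parameters $\delta_j,\epsilon_j,\kappa_j$. The solutions of different steps agree on overlaps, by uniqueness. The times increase to a limit $t_c$, and for small $\bar\epsilon$
\begin{equation}\label{tc}
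|t_c-t_j-\tau_j|\le\tau_j/100 .
\end{equation}
Call $\ell_j\le r\le\ell_{j-1}$ the $j$th zone. The inner regions of the earlier steps cover it up to $t_j$, and the outer region of step $j$ covers it from $t_j$ to $t_c+\tau_j/5$. For small $\eta$, (\ref{close}) shows that throughout step $j$
\begin{equation}\label{sizes}
\rho\asymp\tau_j^{-2},\qquad v<0,\qquad \theta<0,\qquad 2m/R\le C\delta_j^2<1 .
\end{equation}
At the centre $h\to1$, so $t_c$ is reached in finite proper time. The density and the scalar curvature $8\pi(\rho-3P)$ diverge there as $(t_c-t)^{-2}$.

Outgoing light rays obey $dt/dr=hb$. In the $j$th zone, for $t\ge t_j$,
\begin{equation}\label{slope}
0<hb\le C\tau_j^{2/3},\qquad |\partial_t(hb)|\le C\tau_j^{-1/3}.
\end{equation}
Once a ray is later than $t_c$, it needs a time of at most $C\ell_j\tau_j^{2/3}=C\delta_j\tau_j$ to cross this zone. A ray which leaves the centre before $t_c$ therefore satisfies, in the $j$th zone,
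\begin{equation}\label{ray}
t\le t_c+C\sum_{i\ge j}\delta_i\tau_i\le t_c+\tau_j/100 .
\end{equation}
So it stays in the region constructed. As the emission time increases to $t_c$, these rays increase to a limiting ray $\mathcal C$, which obeys (\ref{ray}) and $t\ge t_c$. This ray issues from the singular point, and the solution is smooth near each of its other points. The singularity is thus locally naked.

In the $j$th zone of $\mathcal C$ we have $\rho\asymp\tau_j^{-2}$ and $R\asymp\delta_j\tau_j\asymp\tau_j^{1+\omega}/\epsilon_j$. The recursion (\ref{rec}) has three regimes.
\begin{enumerate}
\item[(i)] If $\beta<2/3$, then $\epsilon_j$ decays geometrically and $\prod\kappa_j$ has a positive limit. Hence $\epsilon_j^2\asymp4^{(\beta-2/3)j}$ and $R\asymp\tau_j^{7/6}$.
\item[(ii)] If $\beta=2/3$, then $\epsilon_{j+1}^{-2}-\epsilon_j^{-2}=(1-\kappa_j)/(\kappa_j\epsilon_j^2)\asymp1$. Hence $\epsilon_j^2\asymp1/j$ and $R\asymp\tau_j^{7/6}|\ln\tau_j|^{1/2}$.
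\item[(iii)] If $\beta>2/3$, then $\epsilon_j$ increases whenever it is below a fixed positive value, and it never falls by more than half in one step. Hence $\epsilon_j\asymp1$ and $R\asymp\tau_j^{(3-\beta)/2}$.
\end{enumerate}
Eliminating $\tau_j$ gives (\ref{profile}).

\section{Exterior Schwarzschild Space-time and Junction Conditions}

Let the surface $\Sigma$ of the star be $r=r_\Sigma$. Israel's conditions \cite{israel} require continuity of the induced metric and of the extrinsic curvature. By (\ref{ms}), the eigenvalues of the latter are $W/R$ and $(D_tU+m/R^2+4\pi PR)/W$. In a Schwarzschild exterior of mass $M$ the same expressions hold with $m=M$ and $P=0$. The junction conditions are therefore
\begin{equation}
P=0,\qquad m=M\qquad\mbox{on }\Sigma .
\end{equation}
The first says that $\rho=\rho_*$, and by (\ref{ms}) it makes $m$ constant on $\Sigma$.

We must surround the core with an envelope in which the density falls to $\rho_*$. We do this by prescribing data along an outgoing ray. Let $s$ be the parameter with $d/ds=L=D_t+D_r$, and put
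\[
\phi=\ln h,\qquad \psi=(1-c^2)\theta,\qquad \chi=\psi-\phi_s .
\]
Since $D_r\ln\nu=L\ln\nu+\theta$ and $D_rU=W(\theta-2U/R)$, Eqs.~(\ref{ms}) and (\ref{con}) give
\begin{equation}\label{ode}
\begin{gathered}
R_s=U+W,\qquad m_s=4\pi R^2(\rho W-PU),\\
U_s=W\chi-\frac{2UW}R-\frac m{R^2}-4\pi PR .
\end{gathered}
\end{equation}
Conversely, we may choose $\phi(s)$ and $\chi(s)$ freely and solve (\ref{ode}) for $X=(R,U,m)$. With $dt=h\,ds$ and $r^2dr=\nu R^2ds$, this produces data for (\ref{sys}) which obey the constraints.

Let $q$ be a point $s=0$ on an outgoing ray of a smooth solution, with $R,W>0$, $U<0$, $\theta<0$ and $\rho>\rho_*$. Mark the functions of this solution by the superscript $0$. Let $\mathcal B$ be a small closed ball about $X(q)$ on which $R,W>0>U$.

\medskip
$\bullet$ {\it Data near the surface.} For each surface value $X\in\mathcal B$ we seek a function $\phi^X(s)$, for small $s\le0$, with
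\[
\phi^X(0)=\ln h(\rho_*),\qquad \phi^X_s(0)=-1 .
\]
Together with $\psi(s)=s$, it must satisfy the compatibility conditions $D_t^i\ln\nu=0$ at $s=0$ for all $i\ge1$. The first of these holds because $\psi(0)=0$.

To principal order, the sound waves $c\ln\nu\pm U/W$ obey $D_t=\mp cD_r$. Equivalently $D_t=\xi_\pm L$, with $\xi_\pm=c/(c\mp1)$. Hence at order $i$ there are two free amplitudes $A_\pm$, and up to terms of lower order
\[
L^{i-l}D_t^{\,l}\ln\nu=\xi_+^lA_++\xi_-^lA_-\qquad(0\le l\le i).
\]
For $i\geq2$, the choice of $\psi$ prescribes the case $l=1$, and compatibility prescribes the case $l=i$. The determinant of these two equations is $\xi_+\xi_-(\xi_-^{i-1}-\xi_+^{i-1})$, which is non-zero since $|\xi_+|>|\xi_-|>0$. So the Taylor coefficients of $\phi^X$ are determined in turn, as smooth functions of $X$. Borel's lemma provides $\phi^X(s)$, smooth in $(X,s)$. Put $\chi^X=s-\phi_s^X$.

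\medskip
$\bullet$ {\it The envelope.} For small $\Delta>0$, let $\zeta(s)$ be smooth and non-increasing on $[0,\Delta]$, equal to $1$ near $0$ and to $0$ near $\Delta$. Set
\[
\phi=\zeta\phi^0(s)+(1-\zeta)\phi^X(s-\Delta),\qquad \chi=\zeta\chi^0(s)+(1-\zeta)\chi^X(s-\Delta).
\]
For small $\Delta$ we have $\phi^0>\phi^X$ and $\psi^0<0$. So for $0\leq s<\Delta$ we have $\rho>\rho_*$ and
\begin{equation}\label{psi}
\psi=\zeta\psi^0+(1-\zeta)(s-\Delta)+\zeta_s(\phi^0-\phi^X)<0 .
\end{equation}
The functions $\phi$ and $\chi$ are bounded independently of $\Delta$. Hence the solution of (\ref{ode}) starting from $X(q)$ ends at a value $X_{\rm end}=X(q)+O(\Delta)$. The continuous map $X\mapsto X_{\rm end}$ thus sends $\mathcal B$ into itself, and it has a fixed point by Brouwer's theorem. For this $X$ the data are compatible to all orders at $s=\Delta$, which defines $r_\Sigma$.

Extend $P$ smoothly a little below $\rho_*$, and solve the mixed problem for a short time to the future and to the past of the ray. Near $q$ the result agrees with the original solution. On $\Sigma$ we have $\theta=0$ and $\rho=\rho_*$, and near the ray
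\begin{equation}\label{edge}
\theta'>0,\qquad \rho'<0\qquad\mbox{on }\Sigma .
\end{equation}
So in a neighbourhood of the new segment, $U<0$, $\theta<0$ and $\rho>\rho_*$ hold inside the star.

\medskip
\noindent{\bf a. \quad Naked singularity as the end state}
\medskip

Take the core of Section III and attach the envelope at a point $q$ of $\mathcal C$. For small $\Delta$, $2m<R$ on and near the extended ray. The ray therefore leaves the star at $R>2M$ and reaches future null infinity.

We next choose the initial surface. A ray $\mathcal C^-$ which leaves the centre shortly before $t_c$ stays close to $\mathcal C$ as far as $\Sigma$. From the same central point draw the curve $dt/dr=w(r)hb$. Here $w$ is smooth, $0\le w<1$, $w=0$ near $r=0$, and $\int(1-w)dr$ is small. This curve is a smooth spacelike ball $\mathcal S$, close to $\mathcal C^-$ and to its past. Continue it to spatial infinity in the region $R>2M$. The data on $\mathcal S$ form a regular star, and this star ends in a globally naked singularity.

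To prove stability, fix a large $j$. Let $\mathcal C^+$ be the outgoing ray which starts from the inner edge of the outer region of step $j$ at the time $t_c+\tau_j/10$. It starts at $r<0.98\,\ell_j$, and it passes $r=\ell_j$ before $t_c+\tau_j/9$. By (\ref{slope}), the Lipschitz constant of the ray equation has an integral over $r$ of at most $C\sum\delta_i$, which is small. Gronwall's inequality then keeps $\mathcal C^+$ within a time $\tau_j/8$ of $\mathcal C$ throughout the core. For large $j$, it therefore reaches $\Sigma$ within the region where the solution is known.

Let $\mathcal K$ be the compact part of the star between $\mathcal S$ and the curve made up of
\begin{enumerate}
\item[(i)] the slice $t=t_j$, $r\le3\ell_j/4$;
\item[(ii)] the inner edge of the outer region of step $j$, up to the start of $\mathcal C^+$;
\item[(iii)] the ray $\mathcal C^+$.
\end{enumerate}
For large $j$ this curve lies to the future of $\mathcal S$. All three pieces are spacelike for the sound cones, and the solution is smooth on $\mathcal K$. So Cauchy stability applies. Nearby data have a slightly different curve $\mathcal S$ and radius $r_\Sigma$, which a small change of coordinates absorbs.

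Every sufficiently close regular star thus has a solution which is $C^\infty$-close to ours on $\mathcal K$. The inequalities $2m/R<1$ and $v<0$ persist. So do $\theta<0$ and $\rho>\rho_*$ in the interior, by (\ref{edge}) and the boundary condition. On the slice $t=t_j$ the perturbed solution is admissible at a scale $(\tilde\tau,\tilde\ell)$ close to $(\tau_j,\ell_j)$. All of Section III applies to it. In particular it has a central singularity, from which a ray $\tilde{\mathcal C}$ issues.

By (\ref{tc}) and (\ref{ray}), $\tilde{\mathcal C}$ passes $r=\tilde\ell$ at a time between $t_j$ and $t_c+\tau_j/20$. The unperturbed rays through this compact segment stay strictly before $\mathcal C^+$. By continuous dependence, $\tilde{\mathcal C}$ therefore remains in $\mathcal K$ until it meets $\Sigma$, where $R>2M$. From there it escapes to infinity. This proves part (i) of the theorem.

\medskip
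\noindent{\bf b. \quad Black hole as the end state}
\medskip

Put $Y=U+W$. Then $1-2m/R=Y(W-U)$, and (\ref{ode}) gives
\begin{equation}\label{Y}
Y_s=(\chi-2U/R)\,Y-4\pi R(\rho+P).
\end{equation}
So $Y_s<0$ at every zero of $Y$.

Take a collapsing flat FRW solution with $\rho>\rho_*$, and a ray from its centre. By (\ref{frw}), $Y$ vanishes at a regular point $q_0$ of the ray. Let $Y_s(q_0)=-\varkappa<0$, and centre the ball $\mathcal B$ at $X(q_0)$. Attach the envelope at a parameter distance $s_q\in[-s_1,s_1]$ from $q_0$. Then
\[
X_{\rm end}=X(q_0)+O(s_1+\Delta),\qquad Y_{\rm end}=-\varkappa s_q+O(s_1^2+\Delta).
\]
Choose first $s_1$ and then $\Delta$ small. The continuous map
\[
(X,s_q)\mapsto(X_{\rm end},\,s_q+Y_{\rm end}/\varkappa)
\]
then sends $\mathcal B\times[-s_1,s_1]$ into itself. At a fixed point the data are compatible and $Y=0$ at the surface. By (\ref{Y}), $Y>0$ at all earlier points of the ray. The ray thus meets $\Sigma$ exactly at $R=2M$, and it generates the event horizon.

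By (\ref{ms}), $D_t(2m/R)=-2U(m/R^2+4\pi PR)>0$. So the star is untrapped just before this ray, and its surface has $R<2M$ just after it. Choosing $\mathcal S$ near a slightly earlier ray, as above, we obtain a regular star. Now apply Cauchy stability between $\mathcal S$ and a slightly later ray. Every nearby star is smooth in this region, obeys the same sign conditions, and has a surface which crosses $R=2M$ within it. This proves part (ii).

\section{Thermodynamics of the Collapsing Star}

Let $s_0>0$ be the constant entropy per particle. By (\ref{matter}) and (\ref{P}), the entropy production is
\begin{equation}
(ns_0u^\mu)_{;\mu}=ns_0\Gamma=-ns_0\,\theta P/\rho .
\end{equation}
We have shown that $U<0$, $\theta<0$ and $\rho>\rho_*$ inside the star, up to $\mathcal C$ or up to the event horizon. Hence $\Gamma>0$ there and the second law holds strictly. This completes the proof of the theorem. Moreover (A1) gives $0\le P<\rho$, so the dominant and strong energy conditions hold.

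For cold matter $n\propto\rho$. The number of particles in a comoving element is then proportional to $\rho/\nu$, which increases during the collapse and stays below $1/(6\pi)$. Only a finite amount of entropy is produced before the singularity becomes visible.

\section{A Field Theoretic Description}

The flow is irrotational, so it has the usual description by a velocity potential \cite{schutz}. The scalar field $\Phi=t$ satisfies $hu_\mu=-\partial_\mu\Phi$, and its Lagrangian is $P$ regarded as a function of $h=(-\partial_\mu\Phi\,\partial^\mu\Phi)^{1/2}$. For $\Gamma=\Gamma_3+\Gamma_1/H$ this function is given parametrically by
\begin{equation}
P=\frac{\Gamma_3|H_\rho|-\Gamma_1}{8\pi},\qquad
h=\Big(\frac{6|H_\rho|+\Gamma_3-D}{6|H_\rho|+\Gamma_3+D}\Big)^{\Gamma_3/D},
\end{equation}
where $D=(\Gamma_3^2+12\Gamma_1)^{1/2}$. At the NS both $\Phi$ and $h$ stay finite, while the Lagrangian diverges as $h\to1$.

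\section{Discussion and Concluding Remarks}

For the rates considered here, particle creation does not select the end state. The second law forces a homogeneous star to become trapped. For inhomogeneous stars, one and the same rate produces both BHs and globally naked singularities, and each outcome is stable. This applies in particular to the rate of \cite{bsc} for cold matter with $\Gamma_0=0$ and $0<\Gamma_3<\sqrt{6\Gamma_1}$.

The dynamics depend only on (A1) and (A2). So the theorem is equally a statement about the Einstein-Euler equations with $P\sim\mbox{const}\cdot\rho^{\alpha}$, where $0<\alpha<(1+\beta_0)/2$. For these fluids weak cosmic censorship fails on an open set of smooth spherical data. The range of $\alpha$ extends beyond $5/6$, and there the pressure force remains a finite fraction of gravity down to the singularity. The reason is the sign in (\ref{drift}). Pressure widens the core, a wider core falls faster, and this keeps the ratio of the two forces small.

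The result has definite limits. Stability is proved only within spherical symmetry. The open sets found here consist of stars with a steep envelope, and in case (i) with a core that is already very dense; we do not claim that they contain stars near equilibrium. The local law (\ref{local}) is part of the model. Finally, we have not computed $\beta_0$, and the argument says nothing about $\beta\ge\beta_0$. Deciding whether stable NSs persist for all $\beta<1$ would require a reference solution in which pressure is no longer small.

\begin{thebibliography}{99}
\bibitem{os} J. R. Oppenheimer and H. Snyder, Phys. Rev. {\bf 56}, 455 (1939).
\bibitem{es} D. M. Eardley and L. Smarr, Phys. Rev. D {\bf 19}, 2239 (1979).
\bibitem{chr} D. Christodoulou, Commun. Math. Phys. {\bf 93}, 171 (1984).
\bibitem{mys} H. M\"uller zum Hagen, P. Yodzis and H.-J. Seifert, Commun. Math. Phys. {\bf 37}, 29 (1974).
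\bibitem{op} A. Ori and T. Piran, Phys. Rev. D {\bf 42}, 1068 (1990).
\bibitem{ghj} Y. Guo, M. Had\v{z}i\'c and J. Jang, Ann. PDE {\bf 9}, 4 (2023).
\bibitem{harada} T. Harada, Phys. Rev. D {\bf 58}, 104015 (1998); T. Harada and H. Maeda, Phys. Rev. D {\bf 63}, 084022 (2001).
\bibitem{ghjs} Y. Guo, M. Had\v{z}i\'c, J. Jang and M. Schrecker, {\it Nonlinear stability of the Larson-Penston collapse}, preprint (2025).
\bibitem{llz} J. Li, T. Li and X.-P. Zhu, arXiv:2609.23357.
\bibitem{ggmp} R. Giamb\`o, F. Giannoni, G. Magli and P. Piccione, arXiv:gr-qc/0303043.
\bibitem{prig} I. Prigogine, J. Geheniau, E. Gunzig and P. Nardone, Gen. Relativ. Gravit. {\bf 21}, 767 (1989).
\bibitem{clw} M. O. Calv\~ao, J. A. S. Lima and I. Waga, Phys. Lett. A {\bf 162}, 223 (1992).
\bibitem{bsc} S. Bhattacharjee, S. Saha and S. Chakraborty, arXiv:1608.06509.
\bibitem{trev} S. R. G. Trevisani, Int. J. Mod. Phys. D {\bf 35}, 2650054 (2026), arXiv:2612.11805.
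\bibitem{penston} M. V. Penston, Mon. Not. R. Astron. Soc. {\bf 144}, 425 (1969).
\bibitem{lbl} D. Lynden-Bell and J. P. S. Lemos, Mon. Not. R. Astron. Soc. {\bf 233}, 197 (1988).
\bibitem{ghj2} Y. Guo, M. Had\v{z}i\'c and J. Jang, Arch. Ration. Mech. Anal. {\bf 239}, 431 (2021).
\bibitem{bk} J. Bricmont and A. Kupiainen, Nonlinearity {\bf 7}, 539 (1994).
\bibitem{mrrs} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, Ann. Math. {\bf 196}, 779 (2022).
\bibitem{cjjs} F. I. Cooperstock, S. Jhingan, P. S. Joshi and T. P. Singh, arXiv:gr-qc/9609051.
\bibitem{ljo} J. A. S. Lima, J. F. Jesus and F. A. Oliveira, JCAP {\bf 11}, 027 (2010).
\bibitem{ms} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136}, B571 (1964).
\bibitem{kato} T. Kato, Arch. Ration. Mech. Anal. {\bf 58}, 181 (1975).
\bibitem{majda} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, 1984), Chapter 2.
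\bibitem{ly} T.-T. Li and W.-C. Yu, {\it Boundary Value Problems for Quasilinear Hyperbolic Systems} (Duke University Mathematics Series V, 1985).
\bibitem{ke} S. Kind and J. Ehlers, Class. Quantum Grav. {\bf 10}, 2123 (1993).
\bibitem{israel} W. Israel, Nuovo Cimento B {\bf 44}, 1 (1966).
\bibitem{schutz} B. F. Schutz, Phys. Rev. D {\bf 2}, 2762 (1970).
\end{thebibliography}

\end{document}
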